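\documentclass[aps,10pt,prd,amsmath,amssymb,nofootinbib,a4paper,twocolumn]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{(\ref{#1})}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\ds{d_{\rm S}}
\def\dha{d_{\rm H}}
\def\om{\omega}
\def\s{\sigma}
\def\ns{n_{\rm s}}
\def\bns{\bar n_{\rm s}}
\def\rme{\text{e}}
\def\rmd{\text{d}}
\def\rmi{\text{i}}

\begin{document}

\title{Complex dimensions: existence, an exact sum rule, and observability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a short-scale discrete scaling symmetry makes the spectral dimension complex in every nonflat spacetime built as a product of copies of a self-similar line. Scaling arguments only locate candidate poles of the zeta function. We show that infinitely many of them have nonzero residue, that the residues of each factor obey an exact sum rule fixed by the real dimension and the log frequency $\om_{\rm S}$, and that the harmonics of the return probability decay at exactly the rate $\pi\om_{\rm S}/4$. This also proves, for second-order operators, a conjecture of Nazarov on self-similar measures. In multifractional inflation, we obtain a sharp bound on every harmonic of the primordial spectrum in terms of the measured tilt. The spectrum can have steps but no spikes.
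\end{abstract}

\maketitle

\section{Introduction}

Approaches to quantum gravity disagree on almost everything that happens at the Planck scale, but most of them find that the dimension of spacetime drops below four there \cite{Car17,revmu}. Fractal geometry suggests that there is more to this than a change in one real number. A set made of rescaled copies of itself can have complex dimensions, whose imaginary parts are the frequencies of oscillations in the logarithm of the scale \cite{LvF}. Calcagni \cite{Cal17} argued that spacetime acquires such dimensions when it has a discrete scale invariance (DSI) in the ultraviolet (UV), and that they could show up in the cosmic microwave background (CMB). The proposal was later extended to gravitational waves \cite{CaKu}.

The argument of Ref.\ \cite{Cal17} shows that an observable is a power law times a log-periodic function. It does not show that this function differs from a constant, and symmetry alone cannot do so, since a pure power law is invariant under every discrete rescaling. For the same reason the amplitudes $\cA_n$ of the harmonics are left undetermined. In Refs.\ \cite{Cal17,CaKu} they are modeled, following \cite{GlSo}, as
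\be\label{ansatz}
\cA_n\sim \rme^{-\gamma n}n^{-u},
\ee
with free normalization, $\gamma$, and $u$.

For the spectral dimension, nonvanishing of the oscillations is a known difficulty. It has been established when the spectrum can be computed \cite{ADT,Dun12,EcTr} or when there are strictly localized eigenfunctions \cite{BaKi}. Neither is generally the case for a self-similar measure on a line, the building block of a factorized multifractal spacetime. There, the eigenvalue counting function is a power law times a periodic factor \cite{KiLa,SoVe}, and Nazarov conjectured in 2004 that this factor is never constant for a measure with DSI, unless the measure is uniform \cite{Naz}. Vladimirov and Sheipak proved this for regular Cantor measures \cite{VlSh}. The most general result we know of is due to Rastegaev \cite{Ras} and requires an empty gap between every two neighboring copies (see \cite{NaPe} for a review). Some special gapless families can be analyzed by iterating a rational map \cite{Sab,Tep}. This leaves out the general multifractal measure of full support, that is, a spacetime without holes.

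In this paper, we prove the conjecture for second-order operators with no assumption on gaps. The proof gives an exact identity, Eq.\ \Eq{sumrule}, which appears to be new even for the Cantor measure. It equates a weighted sum of the squared amplitudes to a function of the real dimension that vanishes only in flat space. In these geometries, then, DSI and dimensional reduction together force complex dimensions and determine their total strength. We go on to fix $\gamma$ and to confine $u$ in Eq.\ \Eq{ansatz}, and to turn the CMB signal of Ref.\ \cite{Cal17} into an inequality between measurable quantities.

\section{Discrete scale invariance and the strength of log oscillations}\label{sec2}

This section contains the main proof, which concerns a single direction. The idea is to compute the growth rate of waves in two ways. It is the logarithmic potential of the density of states, and it vanishes on the spectrum. A pure power law cannot satisfy both conditions unless the line is flat. Below, $C$ and $c$ denote positive constants that may change from line to line.

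\emph{Geometry.} We measure lengths in units of the scale $\ell_*$ separating the UV from the infrared (IR). Take $m\geq2$ closed subintervals $I_1,\dots,I_m$ of $[0,1]$, ordered from left to right, with disjoint interiors, lengths $r_i>0$, $0\in I_1$, and $1\in I_m$. Neighbors may or may not touch. Let $S_i$ be an affine map of $[0,1]$ onto $I_i$, of either orientation, and let $p_i>0$ be weights with unit sum. There is a unique probability measure with \cite{Hut}
\be
\mu=\sum_i p_i\,\mu\circ S_i^{-1}.
\ee
It has no atoms. If $p_i=r_i$ for all $i$, it is the Lebesgue measure and we call it \emph{flat}. Otherwise it is singular, either because its support has zero length or because typical points have the digit frequencies $p_i$ instead of $r_i$.

With $q(x)=\mu([0,x])$, the Laplacian is the Krein--Feller operator $\partial_q\partial_x$, defined on $L^2(\mu)$ by the energy $\int\psi'^2\rmd x$. Its mode equation is
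\be\label{mode}
-\rmd\psi'=z\,\psi\,\rmd\mu\,.
\ee
For a word $w=i_1\dots i_h$, let $S_w=S_{i_1}\circ\dots\circ S_{i_h}$. The \emph{cell} $I_w=S_w[0,1]$ has depth $h$, length $r_w=r_{i_1}\cdots r_{i_h}$, and mass $p_w=p_{i_1}\cdots p_{i_h}$. If $\psi$ solves \Eq{mode} at energy $z$, then $\psi\circ S_w$ solves it at energy $t_wz$, where $t_w:=r_wp_w$. Define $a$ by
\be
\sum_i t_i^a=1\,.
\ee
Then $\sum_w t_w^a=1$ for any family of cells obtained from $[0,1]$ by successive subdivisions. The Cauchy--Schwarz inequality gives $\sum_i\sqrt{t_i}\leq1$, so that $0<a\leq1/2$, with $a=1/2$ only in the flat case.

We say that the line has a DSI (the arithmetic case of Refs.\ \cite{SoVe,Naz}) if
\be\label{dsi}
t_i=\tau^{-j_i}
\ee
for some $\tau>1$ and positive integers $j_i$ with greatest common divisor 1. We assume this and put
\be
\nu:=\frac{2\pi}{\ln\tau}\,,\qquad s_n:=a+\rmi n\nu\,,\qquad J:=\max_i j_i\,.
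\ee

\emph{Two facts on recursions.} First, a nondecreasing function $F\geq0$ with $F(R)\leq\sum_iF(t_iR)+C$ grows at most as $R^a$. Indeed, $\tilde F=F+C/(m-1)$ obeys the same inequality without the constant. Hence $R^{-a}\tilde F(R)$ is at most an average of its values at the points $t_iR$, and for $R\geq1$ it is bounded by its supremum on $[t_{\min},1]$.

Second, if $f_n\geq0$ and $f_n\leq\sum_if_{n-j_i}+C$, then $X_n=\tau^{-na}f_n$ converges. This is a variant of a theorem of Copson \cite{Cop}. To prove it, set
\be\label{Yn}
Y_n=\sum_it_i^a\,(X_n+X_{n-1}+\dots+X_{n-j_i+1})\,.
\ee
Since $Y_n-Y_{n-1}=X_n-\sum_it_i^aX_{n-j_i}\leq C\tau^{-na}$, the nonnegative sequence $Y_n+C\sum_{l>n}\tau^{-la}$ is nonincreasing and converges. The sequence $Y$ is the convolution of $X$ with the coefficients of the polynomial $Q(\xi)=(1-\sum_it_i^a\xi^{j_i})/(1-\xi)$. This has no zeros in $|\xi|\leq1$, because $Q(1)>0$ and the $j_i$ have no common divisor. The Taylor coefficients of $1/Q$ therefore decay exponentially, and $X_n\to\lim Y_n/Q(1)$. If $|f_n-\sum_if_{n-j_i}|\leq C$, the same argument shows that the convergence is exponentially fast.

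\emph{Density of states.} Let $\cN(E)$ and $\cN_{\rm D}(E)$ count the Neumann and Dirichlet eigenvalues on $[0,1]$ not exceeding $E$. Decoupling the cells with either boundary condition gives
\be\label{brack}
\sum_i\cN_{\rm D}(t_iE)\leq\cN_{\rm D}(E)\leq\cN(E)\leq\sum_i\cN(t_iE)\,,
\ee
while $\cN-\cN_{\rm D}\leq2$. The two facts above then give $\cN(E)\leq C(1+E^a)$ and the known asymptotics \cite{KiLa,SoVe}
\be\label{weyl}
\cN(E)=N(E)+O(E^{a-\epsilon})\,,\qquad N(\tau E)=\tau^aN(E)\,,
\ee
for some $0<\epsilon<a$, where $N(E)=\lim_n\tau^{-na}\cN(\tau^nE)$. The function $N$ is nondecreasing. It is positive, because the first inequality in \Eq{brack} bounds $E^{-a}\cN_{\rm D}$ from below at large $E$.

In the variable $v=\ln E$, the measure $\rme^{-av}\rmd N$ has period $\ln\tau$. Let $\rho$ be its restriction to one period, normalized to unit mass, and $c_n=\int\rme^{-\rmi n\nu v}\rmd\rho$. As a distribution,
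\be\label{dos}
\rmd N=N_0\sum_{n\in\mathbb{Z}}c_nE^{s_n}\frac{\rmd E}{E}\,,\qquad |c_n|\leq c_0=1\,,
\ee
with $N_0>0$. By Eq.\ \Eq{weyl}, $N_0c_n$ is the residue of the spectral zeta function at $s_n$. Nazarov's conjecture states that $c_n\neq0$ for some $n\neq0$ if $\mu$ is not flat.

\emph{Growth rate of waves.} Let $\Psi=(\psi,\psi')^{\rm T}$ and let $T(x,y;z)$ be the transfer matrix of Eq.\ \Eq{mode}, mapping $\Psi(x)$ to $\Psi(y)$. It is entire in $z$ and has unit determinant, so that $\|T^{-1}\|=\|T\|\geq1$. Across a gap, $\|T\|\leq2$. Inside a cell, rescaling conjugates $T$ by ${\rm diag}(1,\pm r_w)$, whence
\be\label{resc}
\|T(S_wx,S_wy;z)\|\leq r_w^{-1}\|T(x,y;t_wz)\|\,.
\ee
It follows that $L(z)=\ln\|T(0,1;z)\|$ obeys $L(z)\leq\sum_iL(t_iz)+C$. The supremum of $\ln\|T(x,y;z)\|$ over $x,y\in[0,1]$ and $|z|\leq R$ obeys the same inequality. The first fact yields
\be\label{crude}
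\ln\|T(x,y;z)\|\leq C(1+|z|^a)\,,
\ee
and the second shows that the Lyapunov exponent
\be\label{chi}
\chi(z):=\lim_{n\to\infty}\tau^{-na}L(\tau^nz)\geq0
\ee
exists for \emph{every} complex $z$. It satisfies $\chi(\tau z)=\tau^a\chi(z)$. It is also subharmonic, since $L$ is subharmonic and the argument below Eq.\ \Eq{Yn} exhibits $\chi$ as a decreasing limit of subharmonic functions.

By Eq.\ \Eq{crude}, each entry of $T(0,1;z)$ is entire of order less than 1. Its zeros $E_l$ are simple and are the eigenvalues for one of the four choices of Dirichlet or Neumann conditions at the endpoints. By Hadamard's theorem, the entry equals $\prod_{E_l>0}(1-z/E_l)$ times a constant or a constant multiple of $z$. If $\cN_+$ counts the positive zeros, the logarithm of the modulus of the product is
\be
{\rm Re}\int_0^\infty\frac{z\,\cN_+(E)}{E(z-E)}\,\rmd E\,,\qquad z\notin[0,\infty)\,.
\ee
Here $\cN_+=\cN+O(1)$ and $\cN_+\leq CE^a$. Replacing $z$ with $\tau^nz$ and using dominated convergence, we find the same limit for all four entries:
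\be\label{thou}
\chi(z)=\int_0^\infty\ln\left|1-\frac zE\right|\rmd N(E)\,.
\ee
Both sides are subharmonic and they agree off a half line, so they agree everywhere. Equation \Eq{thou} is a Thouless formula \cite{Tho}, and the use of subharmonicity to reach the real axis is due to Craig and Simon \cite{CrSi}.

\emph{The growth rate vanishes on the spectrum.} We now prove that
\be\label{key}
\chi(E)=0\quad\text{for $\rmd N$-almost every $E>0$}\,.
\ee
This property is familiar from substitution chains \cite{BoGh,Len} and from solvable self-similar models \cite{Sab}, which suggested it to us. The theorems on chains do not apply directly, because the lengths of adjacent cells can have unbounded ratios. We show instead that modes with $\chi>0$ must concentrate near the ends of cells, where there is room for only a vanishing fraction of them.

Fix $h\geq1$ and let $B$ be the union of the two depth-$h$ cells containing $0$ and $1$. Let $U$ be the set of positive energies at which \emph{every} nonzero real solution of \Eq{mode}, with no boundary condition imposed, satisfies
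\be\label{edge}
\int_B\psi^2\,\rmd\mu>\frac12\int_0^1\psi^2\,\rmd\mu\,.
\ee
This is the positive definiteness of a $2\times2$ matrix depending continuously on the energy, so $U$ is open.

The first step is to show that, if $\chi:=\chi(E)>0$, then $E_n:=\tau^nE\in U$ for all large $n$. Put $\beta=t_{\min}^{ah}$, take $x\notin B$, and choose a depth $h'\geq h$. The segment $[0,x]$ consists of a bounded number of gaps and complete depth-$h'$ cells, plus at most one incomplete cell. None of the complete cells lies in the right part of $B$, so their weights $t_w^a$ add up to at most $1-\beta$. By Eqs.\ \Eq{resc} and \Eq{chi}, they contribute at most $[(1-\beta)\chi+o(1)]\tau^{na}$ to $\ln\|T(0,x;E_n)\|$. By Eq.\ \Eq{crude}, the incomplete cell contributes at most $Ct_{\max}^{ah'}E^a\tau^{na}+O(1)$. We fix $h'$ so large that $Ct_{\max}^{ah'}E^a\leq\beta\chi/2$. Then
\be\label{part}
\ln\|T(0,x;E_n)\|\leq[(1-\beta/2)\chi+o(1)]\,\tau^{na}
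\ee
uniformly in $x\notin B$, and likewise for $T(x,1;E_n)$.

Let $e=\Psi(x)/|\Psi(x)|$ and let $e_\perp$ be a unit vector orthogonal to it. Insert $1=ee^{\rm T}+e_\perp e_\perp^{\rm T}$ between the factors of $T(0,1)=T(x,1)T(0,x)$. Since $|T^{\rm T}e_\perp|=|T^{-1}e|$ for a real $2\times2$ matrix of unit determinant,
\begin{align}
\|T(0,1)\|\,|\Psi(x)|\leq{}&\|T(0,x)\|\,|\Psi(1)|\nonumber\\
&+\|T(x,1)\|\,|\Psi(0)|\,.
\end{align}
With Eqs.\ \Eq{chi} and \Eq{part}, this gives
\be\label{small}
\sup_{x\notin B}|\psi(x)|\leq\rme^{-[\beta\chi/2-o(1)]\tau^{na}}\big(|\Psi(0)|+|\Psi(1)|\big)\,.
\ee

For a lower bound on $B$, follow the nested cells containing $0$ down to the first one with $t_wE_n\leq1$. It has $t_w\geq t_{\min}/E_n$ and lies in $B$ when $n$ is large. The rescaled solution $\phi=\psi\circ S_w$ has energy in $[0,1]$, and its Cauchy data at one endpoint have norm at least $r_w|\Psi(0)|$. A nonzero solution cannot vanish $\mu$-almost everywhere, so compactness gives $\int\phi^2\rmd\mu\geq c\,r_w^2|\Psi(0)|^2$. Multiplying by $p_w$, using $p_wr_w^2\geq t_w^2$, and repeating the argument at $x=1$, we get
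\be\label{large}
\int_B\psi^2\,\rmd\mu\geq cE_n^{-2}\big(|\Psi(0)|^2+|\Psi(1)|^2\big)\,.
\ee
The prefactor in \Eq{small} decays faster than any power of $E_n$. Hence \Eq{edge} holds for large $n$, as claimed.

The second step is to count modes. Fix $R>0$ and define the open set
\be
O_n=\{0<E<R:\ \tau^lE\in U\ \text{for}\ n-J<l\leq n\}\,.
\ee
Take $M>n$ and subdivide each cell until $t_w\leq\tau^{n-M}$ for the first time. Every resulting cell has $t_w\tau^M=\tau^l$ with $n-J<l\leq n$, so there are at most $\tau^{(M-n+J)a}$ of them. Let $\cB$ be the union of the sets $S_wB$. It consists of twice as many smaller cells $I_{w'}$, with $\sum t_{w'}^a\leq2t_{\max}^{ah}$.

Let $\psi$ be a normalized Neumann eigenfunction on $[0,1]$ with eigenvalue in $\tau^MO_n$. Applying \Eq{edge} in each cell $I_w$, we find $\int_\cB\psi^2\rmd\mu>1/2$. Expand the restriction of $\psi$ to $\cB$ in the Neumann modes of the separate cells $I_{w'}$, and let $\Pi$ project on the modes with energy at most $4\tau^MR$. Because $\int\psi'^2\rmd x\leq\tau^MR$, the other modes carry a squared norm of at most $1/4$. Thus $\|\Pi\psi\|^2\geq1/4$. The eigenfunctions are orthonormal, so their number is at most
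\begin{align}
4\,{\rm tr}\,\Pi&=4\sum_{w'}\cN(4t_{w'}\tau^MR)\nonumber\\
&\leq C\tau^{Ma}\big(\tau^{-na}+R^at_{\max}^{ah}\big)\,,
\end{align}
with $C$ independent of $h$, $n$, and $M$. Divide by $\tau^{Ma}$ and let $M\to\infty$. The rescaled counting measures converge weakly to $\rmd N$ and $O_n$ is open, so
\be
\int_{O_n}\rmd N\leq C\big(\tau^{-na}+R^at_{\max}^{ah}\big)\,.
\ee
By the first step, every $E<R$ with $\chi(E)>0$ belongs to $O_n$ for all large $n$. By Fatou's lemma, these energies have $\rmd N$-measure at most $CR^at_{\max}^{ah}$. Letting $h\to\infty$ proves Eq.\ \Eq{key}.

\emph{Sum rule.} Equation \Eq{thou} says that $\rme^{-av}\chi(\rme^v)$ is the convolution of $\rme^{-av}\rmd N$ with $\kappa(v)=\rme^{-av}\ln|1-\rme^v|$. The Fourier transform of $\kappa$ at frequency $n\nu$ is the standard Mellin integral
\be\label{mellin}
\int_0^\infty x^{-s_n-1}\ln|1-x|\,\rmd x=\frac{\pi\cot\pi s_n}{s_n}\,.
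\ee
We write its real part as $-\pi W_n$, where
\be\label{Wn}
W_n=\frac{n\nu\sinh(2\pi n\nu)-a\sin(2\pi a)}{(a^2+n^2\nu^2)[\cosh(2\pi n\nu)-\cos(2\pi a)]}\,.
\ee
Note that $W_0=-\cot(\pi a)/a$ and $W_n=1/(|n|\nu)+O(|n|^{-3})$. Let $\bar\kappa(v)=\sum_l\kappa(v+l\ln\tau)$ be the periodized kernel, which is bounded above. Integrating $\rme^{-av}\chi$ against $\rho$ and using \Eq{key}, we obtain
\be\label{energy}
\iint\bar\kappa(v-v')\,\rmd\rho(v)\,\rmd\rho(v')=0\,.
\ee

Only the even part of $\bar\kappa$ contributes. Its Fourier coefficients are $-\nu W_n/2$, so it equals $\ln|1-\rme^{\rmi\nu v}|$ plus an absolutely convergent Fourier series. The series can be integrated term by term. The logarithm is the decreasing limit, as $\eta\uparrow1$, of
\be
\ln\frac{|1-\eta\,\rme^{\rmi\nu v}|}{\sqrt\eta}=-\frac{\ln\eta}{2}-\sum_{n\geq1}\frac{\eta^n}{n}\cos(n\nu v)\,,
\ee
so by monotone convergence its double integral is $-\sum_{n\geq1}|c_n|^2/n$. Equation \Eq{energy} therefore reads $\sum_{n\in\mathbb{Z}}W_n|c_n|^2=0$, that is,
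\be\label{sumrule}
2\sum_{n=1}^{\infty}W_n|c_n|^2=\frac{\cot\pi a}{a}\,.
\ee
The right-hand side is positive whenever $\mu$ is not flat. Some $c_n$ with $n\neq0$ is then nonzero, which proves the conjecture.

Equation \Eq{key} also limits how fast the $c_n$ can decay. Suppose that $\sum|c_n|^2<\infty$. Then $\rho$ has a square-integrable density, and $\rme^{-av}\chi(\rme^v)$ is continuous because $\bar\kappa$ is square integrable too. Its Fourier coefficients are $\pi N_0c_n\cot(\pi s_n)/s_n$. It is thus absolutely continuous, and $\rme^{-av}\partial_v\chi(\rme^v)$ is square integrable, with coefficients $\pi N_0c_n\cot\pi s_n$. A nonnegative function has zero derivative at each zero where it is differentiable. By Eq.\ \Eq{key}, $\partial_v\chi$ then vanishes $\rho$-almost everywhere, and Parseval's identity gives
\be
0=\sum_{n\in\mathbb{Z}}|c_n|^2\,{\rm Re}\cot\pi s_n=\sum_{n\in\mathbb{Z}}\frac{|c_n|^2\sin2\pi a}{\cosh2\pi n\nu-\cos2\pi a}\,.
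\ee
This is impossible for $0<a<1/2$. Together with the convergence of \Eq{sumrule}, we conclude that for every nonflat measure with a DSI
\be\label{window}
\sum_{n\geq1}\frac{|c_n|^2}{n}<\infty\,,\qquad\sum_{n\geq1}|c_n|^2=\infty\,.
\ee
When all gaps are nonempty, the second statement also follows from Rastegaev's stronger result that $\rmd N$ is singular \cite{Ras}. We do not prove singularity in general.

\section{Spacetime dimensions}\label{sec3}

To build a spacetime with dimensional flow, repeat $\mu$ periodically along the real line and take the product of $D$ copies, with Euclidean time. The Laplacian is the sum of the one-dimensional operators. From now on $\mu$ is not flat. We denote by $\cA_n$ the amplitude of the $n$th harmonic of a log-periodic factor divided by its mean, and read Eq.\ \Eq{ansatz} as an upper and a lower bound up to constants.

The \emph{Hausdorff dimension} is the simpler case. If $S_1$ preserves orientation, the volume $\cV(\ell)=q(\ell)^D$ of a cube with a corner at the origin obeys $\cV(r_1\ell)=p_1^D\cV(\ell)$ for $\ell\leq1$. Its UV exponent is $\dha=D\alpha$, with $\alpha=\ln p_1/\ln r_1$, and its log frequency is $\om=2\pi/\ln(1/r_1)$. Let $b_n$ be the Fourier coefficients of the positive log-periodic measure $\ell^{-\dha}\rmd\cV$, normalized to $b_0=1$. Integration gives
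\be\label{haus}
\cA_n=\frac{2\dha|b_n|}{\sqrt{\dha^2+n^2\om^2}}\,,\qquad|b_n|\leq1\,.
\ee
Since $\rmd\cV$ is singular, $\sum|b_n|^2=\infty$. Since it has no atoms, $|b_n|$ cannot stay bounded away from zero, by Wiener's theorem. If the volume follows Eq.\ \Eq{ansatz}, then necessarily
\be
\gamma=0\,,\qquad 1<u\leq\tfrac32\,.
\ee

The \emph{spectral dimension} is $\ds(\ell)=-\rmd\ln\cP/\rmd\ln\ell$, where $\cP$ is the return probability at diffusion time $\s=\ell^2$, averaged over the starting point. Here $\cP=K^D$, with $K$ the heat trace per period of one direction. The number of states per period lies between $\cN_{\rm D}$ and $\cN$. Taking the Laplace transform of Eqs.\ \Eq{weyl} and \Eq{dos}, we find for $\s\to0$
\begin{align}
K(\s)&=N_0\Gamma(a)\,\s^{-a}\,[G(\ln\s)+O(\s^\epsilon)]\,,\label{heat}\\
G(\theta)&=\sum_{n\in\mathbb{Z}}c_n\frac{\Gamma(s_n)}{\Gamma(a)}\,\rme^{-\rmi n\nu\theta}>0\,.\label{G}
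\end{align}
The same estimate applies to $\s K'(\s)$, so that $\ds(\ell)=2D(a-G'/G)+o(1)$. The mean UV dimension and the frequency in $\ln\ell$ are
\be
\ds^{\rm uv}=2aD<D\,,\qquad\om_{\rm S}=2\nu\,.
\ee
In general $\om_{\rm S}\neq\om$. Write $G^D=\sum_ng_n\rme^{-\rmi n\nu\theta}$. By Eq.\ \Eq{heat}, the zeta function $\int_0^1\rmd\s\,\s^{s-1}\cP/\Gamma(s)$ is meromorphic for ${\rm Re}\,s>aD-\epsilon$. Its poles there are simple and sit at those points $aD+\rmi n\nu$ for which $g_n\neq0$.

Stirling's formula gives
\be\label{stir}
|\Gamma(s_n)|\simeq\sqrt{2\pi}\,(n\nu)^{a-1/2}\rme^{-\pi n\nu/2}\,,\qquad n\to\infty\,.
\ee
Hence $G$ is holomorphic in the strip $|{\rm Im}\,\theta|<\pi/2$, and $\limsup|g_n|^{1/n}\leq\rme^{-\pi\nu/2}$. Upper bounds of this kind are well known \cite{DIL,Dun12,EcTr}. Equation \Eq{window} supplies the matching lower bound, as follows.

If the inequality were strict, $H=G^D$ would extend holomorphically to a wider strip. It would have finitely many zeros per period in the closed original strip. Near such a zero $\theta_0$,
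\be
|G'|=\frac1D|H'|\,|H|^{1/D-1}\leq C\,|{\rm Re}(\theta-\theta_0)|^{1/D-1},
\ee
which is integrable. The integral of $|G'|$ over a period would then remain bounded as ${\rm Im}\,\theta\to\pi/2$, and so would the Fourier coefficients of $G'$ on these lines. This means $n|c_n\Gamma(s_n)|\rme^{\pi n\nu/2}\leq C$, or $|c_n|\leq Cn^{-1/2-a}$, in contradiction with \Eq{window}. Therefore, for the return probability in any $D$,
\be\label{rate}
\limsup_{n\to\infty}\cA_n^{1/n}=\rme^{-\gamma}\,,\qquad\gamma=\frac{\pi\om_{\rm S}}{4}\,.
\ee
We refer the harmonics to $\cP$, whose Mellin transform is the zeta function, while Ref.\ \cite{Cal17} expands $1/\cP$. For $D=1$, Eq.\ \Eq{ansatz} corresponds to $|c_n|\sim n^{1/2-a-u}$, and Eq.\ \Eq{window} requires
\be
\tfrac12-a<u\leq1-a\,.
\ee

Finally, when no $\tau$ satisfies Eq.\ \Eq{dsi}, the renewal theorem applied to \Eq{brack} shows that $E^{-a}\cN(E)$ tends to a constant \cite{KiLa,SoVe}. We have thus proved the following. \emph{In this class of spacetimes, the running spectral dimension fails to converge in the UV if and only if the geometry has a DSI and $\ds^{\rm uv}<D$. In that case, the zeta function has infinitely many nonreal poles on the line ${\rm Re}\,s=\ds^{\rm uv}/2$, the residues for one direction obey the sum rule \Eq{sumrule} with $a=\ds^{\rm uv}/(2D)$, and the harmonics of the return probability decay at the rate \Eq{rate}.}

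\section{Lessons for DSI in quantum gravity}

These results indicate where to look for complex dimensions in a model of quantum geometry. Consider the binomial multifractal with $r_1=r_2=1/2$ and $p_1=2-\sqrt3$. It has full support and $t_1\neq t_2$, so it lies outside the classes treated in Refs.\ \cite{VlSh,Ras,Sab,Tep}. One finds $(j_1,j_2)=(2,1)$, $\tau=1+\sqrt3$, and $\tau^a=(1+\sqrt5)/2$. Hence $a\approx0.479$, $\nu\approx6.25$, and $\ds^{\rm uv}\approx3.83$ for $D=4$. The reduction is mild, yet the sum rule gives
\be
\sum_{n\geq1}\frac{|c_n|^2}{n}\approx0.44\,,
\ee
so that the density of states is far from a power law. In contrast, the first harmonic of $K$ has amplitude at most $2|\Gamma(s_1)|/\Gamma(a)\approx1.4\times10^{-4}$. A plateau in $\ds(\ell)$ that looks flat is therefore weak evidence against DSI. Counting eigenvalues is a much more sensitive test.

The kinetic term matters as much as the measure. If $\tilde q$ is the distribution function of a second self-similar measure on the same cells, using it as the coordinate brings $\partial_q\partial_{\tilde q}$ to the form \Eq{mode}, with its weights in place of the $r_i$. Our results cover this whole family. Its only flat member is $\tilde q=q$, which is the Laplacian of the multifractional theory with $q$-derivatives \cite{revmu}. In that case the volume oscillates but the eigenvalues are the ordinary ones, and any oscillation of $\cP$ must come from the definition of diffusion time.

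A UV DSI need not reach the IR. Since ${\rm tr}\,T(0,1;E)=2-E+O(E^2)$, the number of states per period near $E=0$, which is $\pi^{-1}\arccos({\rm tr}\,T/2)$, equals $\sqrt E$ times an analytic function. At large $\s$, $K$ is then $(4\pi\s)^{-1/2}$ times an asymptotic series in integer powers of $1/\s$. The dimension flows to $D$ with no log oscillation at any order. The all-range modulation of Ref.\ \cite{Cal17} thus requires the hierarchy of copies to continue above $\ell_*$, as it does in multifractional measures.

Additional flat directions, such as an ordinary time, only multiply $\cP$ by a power of $\s$. We have not treated geometries that do not factorize, different nonflat measures along different axes, or higher-order operators, for which Nazarov's conjecture was also posed. Whether the dynamics of a given quantum gravity selects a self-similar geometry is a separate question.

\section{How large can the observable signal be?}

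In multifractional inflation with $q$-derivatives, the CMB probes the volume and so avoids the exponential suppression \Eq{rate}. In the isotropic approximation, the scalar spectrum of Refs.\ \cite{Cal17,CKT} is
\be\label{Ps}
P_{\rm s}(k)\propto[q(1/k)]^{1-\ns},
\ee
where $q(\ell)$ is the one-dimensional volume and $\ns$ is a constant. We take Eq.\ \Eq{Ps} as given. For any positive measure, self-similar or not, $q$ is nondecreasing, so $P_{\rm s}$ is \emph{monotonic}. Steps are allowed. A spike, meaning a rise followed by a fall or vice versa, would require an interval of negative measure. Spikes of this kind, proposed in Ref.\ \cite{Cal17} as a signature of undamped harmonics, cannot come from a positive measure.

Monotonicity also bounds each harmonic. Take any window of length $2\pi/\om$ in $y=\ln k$, and let $\bns-1$ be the mean slope of $\ln P_{\rm s}$ across it. This is the observed tilt. On the window, $\rmd\ln P_{\rm s}=(\bns-1)(2\pi/\om)\,\rmd\varpi$ for a probability measure $\varpi$. The function $\ln P_{\rm s}-(\bns-1)y$ takes equal values at the two ends. Integrating by parts, its $n$th Fourier coefficient is $(\bns-1)\varpi_n/(\rmi n\om)$, where $\varpi_n=\int\rme^{-\rmi n\om y}\rmd\varpi$. The amplitude of the $n$th harmonic of $\ln P_{\rm s}$ is therefore
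\be\label{cmb}
A_n^{\rm s}=\frac{2|1-\bns|}{n\om}\,|\varpi_n|\leq\frac{2|1-\bns|}{n\om}\,.
\ee
This holds in the UV, in the IR, and in the crossover between them, for any $\alpha$ and $\ell_*$.

A specific geometry gives a lower bound as well. Take the Cantor measure with $r_1=r_2=r<1/2$ and $p_1=p_2=1/2$, in the scaling regime $k\ell_*>1$. On the period $r<\ell\leq1$, the volume grows only for $\ell\geq1-r$. The phase $\om y$ on the support of $\varpi$ then lies in an arc of angle $\vartheta=-\om\ln(1-r)$, so that
\be
|\varpi_n|\geq\cos\frac{n\vartheta}{2}\qquad\text{for }n\vartheta\leq\pi\,.
\ee
Since $\vartheta\to0$ as $r\to0$, the constant in \Eq{cmb} cannot be improved for any $n$. The choice $r=1/4$ reproduces the values $\alpha=1/2$ and $\om=\pi/\ln2\approx4.53$ used in Ref.\ \cite{Cal17}, and gives $\cos(\vartheta/2)\approx0.79$. If CMB scales lie in the scaling regime of this geometry, the measured tilt $\bns\approx0.965$ \cite{Planck} leaves almost no freedom:
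\be\label{bench}
0.012<A_1^{\rm s}<0.016\,.
\ee

A recent analysis of \textsc{Planck}, ACT, and DESI data limits the amplitude of a single log oscillation to $0.022$ at 95\% confidence, after marginalizing over $1\leq\om\leq100$ \cite{NHJB}. The bound \Eq{cmb}, $A_1^{\rm s}\lesssim0.07/\om$, is tighter than this for $\om\gtrsim3.2$, and the range \Eq{bench} is within a factor of two of it. The bound can also rule out a geometric origin for a future detection. For example, the best fit of Ref.\ \cite{NHJB} to the combined data, which is not statistically significant, has amplitude $0.0082$, $\om\approx11.5$, and $\bns=0.977$. At face value, this is twice what Eq.\ \Eq{cmb} allows. We have not performed a likelihood analysis. A dedicated one should use low frequencies and staircase templates whose amplitude is tied to the tilt.

\end{document}
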